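# Friends, Foes, and the Convergence of Fictitious Play

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the classes of finite games in which fictitious play converges, among all classes closed under playing several games at once with linked strategies. If convergence is required in every game, only potential games and zero-sum networks remain. If continuous-time play must converge in almost every game, there is exactly one more building block: bipartite networks in which each player on one side is a pure ally or a pure opponent. The latter classification also holds for logit fictitious play.

## 1. Introduction

A manufacturer must choose one of many product standards. She wants to match her supplier, who wants to match her, and to avoid an imitator, who wants to copy her. Suppose that all three learn by fictitious play, best responding to the past frequencies of the others' choices. Against the imitator alone she plays a zero-sum game, and beliefs approach equilibrium (Robinson, 1951). With the supplier alone she plays a game of common interest, and they do so again (Monderer and Shapley, 1996a). Neither theorem covers the game she actually faces.

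Since Shapley (1964) showed that fictitious play can cycle, the problem has been to determine where it converges. The known answers are sufficient conditions, chiefly zero-sum and potential structure. They leave two questions open. When can conflict and cooperation be mixed without losing convergence? And are there other families of comparable generality?

We answer both questions for classes that are *closed under linking*. Such a class contains every game in which the players take part in several of its games at once, with each strategy prescribing an action in each game. Potential games form such a class, and so do the games on any given network of zero-sum and common-interest relationships.

Our first result shows that the two classical families are the only ones if convergence is required in every game (Theorem 1). Some of the counterexamples behind this result rely on exact ties, which suggests asking for convergence only in almost every game.

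Our main result shows that exactly one new family then appears (Theorem 2). In a *friend-or-foe network*, the players are split into two sides, and each player on the second side has either only common-interest relationships or only zero-sum relationships with the first. The manufacturer's game is an example. Fictitious play converges in these games, in discrete and in continuous time. Every closed class that is not assembled from the three families contains an open set's worth of failures: a game near which continuous-time play can always stay away from equilibrium.

For networks this gives a simple test. Call a player *mixed* if she has relationships of both kinds. Learning converges in almost every game on a network if and only if no walk of odd length joins two mixed players (Corollary 1).

### 1.1 Related literature

Fictitious play is due to Brown (1951), and its stochastic version to Fudenberg and Kreps (1993). Hofbauer and Sandholm (2002) prove convergence of the latter in zero-sum, potential and supermodular games, and in games with an interior evolutionarily stable strategy. Classes such as supermodular games or $2\times n$ games (Berger, 2005) are not closed under linking and fall outside our classification.

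The closest papers study networks. Sela (1999) proves convergence on stars whose edges are all zero-sum games, all potential games, or all $2\times2$ games. Ewerhart and Valkanova (2020) prove convergence in zero-sum networks and extend these three cases to other networks. They also give a triangle with unequal stakes on which convergence fails. Hu, Soh and Piliouras (2023) treat logit play in zero-sum networks and in coordination stars. Apart from the $2\times 2$ case, these results do not mix the two kinds of edges. Chen et al. (2022) raise the question of mixtures, and obtain convergence for two-player mixtures that remain equivalent to a zero-sum or a potential game or have a dominant strategy. Cai and Daskalakis (2011) show that equilibria of general mixed networks are hard to compute.

Our convergence proof uses the regret function of Hofbauer (1995), Harris (1998) and Hofbauer and Hopkins (2005), and the framework of Benaïm, Hofbauer and Sorin (2005). Lyapunov functions that add a velocity term to a saddle function appear in circuit theory (Brayton and Moser, 1964) and for excitatory–inhibitory neural networks (Seung et al., 1998). Ours has a similar form.

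On the negative side, Harks and Klimm (2012) and Gopalakrishnan, Marden and Wierman (2014) show that potentials are necessary for pure equilibria in classes of congestion and cost-sharing games. Our cycles of players generalize the example of Jordan (1993). Linked games with unrestricted strategies are the composite games of Sandomirskiy, Sung, Tamuz and Wincelberg (2025). As they do, we combine many copies of a game with a one-player game to magnify a small effect.

## 2. Fictitious Play and Linked Games

Fix players $1,\dots,n$. A game has finite strategy sets $S_i$ and payoffs $v_i$. Let $X=\prod_i\Delta(S_i)$, and let $g_i(x)\in\mathbb R^{S_i}$ list the expected payoffs of $i$'s strategies against $x\in X$. Given a noise level $\eta\ge0$, define
$$\mathrm{BR}_i(x)=\arg\max_{b\in\Delta(S_i)}\ \langle b,g_i(x)\rangle+\eta H(b),$$
where $H$ is entropy. For $\eta=0$ these are the best responses, and for $\eta>0$ this is the logit response. A profile is an *equilibrium* if $x_i\in \mathrm{BR}_i(x)$ for all $i$. It is then a Nash or a logit quantal response equilibrium, respectively.

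A *continuous-time fictitious play* is an absolutely continuous path in $X$ with
$$\dot x_i\in \mathrm{BR}_i(x)-x_i\quad\text{for almost every }t. \tag{1}$$
A *discrete-time fictitious play* starts from any prior $x(k_0)\in X$ at any date $k_0\ge1$ and follows
$$x_i(k+1)=x_i(k)+\frac{e_i(k)-x_i(k)}{k+1}.$$
Here $e_i(k)$ is any pure best response to $x(k)$ if $\eta=0$, and a draw from the logit response if $\eta>0$. In the latter case, convergence statements hold almost surely.

**Definition 1.** A game is *linked* from games $u^1,\dots,u^m$ if
$$v_i(s)=h_i(s_i)+\sum_{k=1}^m\lambda_k\,u_i^k\big(\varphi_1^k(s_1),\dots,\varphi_n^k(s_n)\big)$$
for some stakes $\lambda_k>0$, maps $\varphi_i^k$ from $S_i$ to $i$'s actions in $u^k$, and *private payoffs* $h_i\colon S_i\to\mathbb R$. A nonempty class $\mathcal C$ is *closed under linking* if it contains every game linked from its members.

Repetitions among the $u^k$ are allowed. Every family of games generates a closed class. For example, congestion games are linked from single-resource games. From now on, $\mathcal C$ is closed under linking.

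Take a game in $\mathcal C$, two strategies of $i$, two strategies of $j\ne i$, and fixed strategies of the others. Write
$$\partial_{ij}v=v(s_i,s_j)-v(s_i',s_j)-v(s_i,s_j')+v(s_i',s_j').$$
Let $I_{ij}\subseteq\mathbb R^2$ be the set of all resulting pairs $(\partial_{ij}v_i,\partial_{ij}v_j)$. It is a linear subspace, since exchanging $s_i$ and $s_i'$ changes the sign, and linking adds and scales such pairs.

Player $j$ *influences* $i$ if $I_{ij}$ contains a pair with a nonzero first coordinate. Otherwise $i$'s responses never depend on $x_j$. The strongly connected components of this relation are the *blocks* of $\mathcal C$.

**Definition 2.** A block $B$ is *aligned* if there are weights $w_i>0$ and signs $\sigma_{ij}=\sigma_{ji}\in\{\pm1\}$ such that
$$w_i\alpha=\sigma_{ij}w_j\beta\qquad\text{for all }i,j\in B\text{ and }(\alpha,\beta)\in I_{ij}.$$

An aligned block has a connected signed graph, with an edge of sign $\sigma_{ij}$ whenever $I_{ij}\neq\{0\}$. A player is *mixed* if she has edges of both signs. An aligned block is *cooperative* if all its edges are positive, and *competitive* if all are negative. As we check in Appendix A, the members of a cooperative block play a weighted potential game. Those of a competitive block play a weighted network of zero-sum games, with private payoffs.

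## 3. Convergence in Every Game and the Two Classical Families

We begin with the strongest requirement.

**Theorem 1.** *Let $\eta=0$. The following are equivalent, in discrete time and in continuous time.*

1. *In every game in $\mathcal C$, every fictitious play approaches the set of equilibria.*
2. *Every block is cooperative or competitive, and no player influences a player of another block.*

Sufficiency is essentially known from the work cited above. The new content is that nothing else is possible. The theorem is proved in Appendix D, and we illustrate the ideas here.

Our counterexamples are built from *agents*. Each agent $a$ in a finite set $\mathcal A$ is owned by a player $o(a)$, and a player may own many agents. A real matrix $W$ indexed by $\mathcal A$ is *admissible* if $W_{ab}=0$ whenever $o(a)=o(b)$, and $(W_{ab},W_{ba})\in I_{o(a)o(b)}$ otherwise.

**Lemma 1.** *Let $W$ be admissible and $Z\subset\mathbb R$ finite. For any private payoffs $h_i$, the class $\mathcal C$ contains a game in which each player chooses a level $z_a\in Z$ for each of her agents, and $i$'s payoff is*
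$$\sum_{a:\,o(a)=i}z_a(Wz)_a+h_i,$$
*up to a term that does not depend on her own strategy.*

The lemma is proved in Appendix B. It already rules out two configurations.

**Claim 1.** *Let $\eta=0$. Suppose that some player influences a player of another block, or that an aligned block has a mixed player. Then in some game in $\mathcal C$, some fictitious play does not approach the set of equilibria.*

*Proof.* We give each relevant player one agent, take $Z=\{-1,1\}$, and write $y_i$ for the mean of $x_i$.

In the first case, some $j$ influences $i$ but not conversely, so $(1,0)\in I_{ij}$. Lemma 1 gives a game in which $i$ earns $z_iz_j$ and $j$ is always indifferent. Let $j$ play $1$ until $y_j=1/2$, then $-1$ until $y_j=-1/2$, and so on. Player $i$ plays the sign of $y_j$.

After the first cycle, whenever $y_j$ reaches $1/2$, it has been positive for time $\log2$, and it was negative for longer than $\log 2$ before that. Hence $y_i\le0$ when $y_j$ crossed zero, and $y_i\le1/2$ now. At these times $i$ can gain at least $1/4$ by deviating from $x_i$. In discrete time the same bounds hold up to $o(1)$, with time measured by $\log k$.

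In the second case, let $j$ have a positive edge to $i$ and a negative edge to $i'$. Lemma 1 gives a game in which $j$ earns $z_j(z_i+z_{i'})$, while $i$ and $i'$ earn positive multiples of $z_iz_j$ and $-z_{i'}z_j$. Start with $y_{i'}=-y_i$, and let $i'$ always play the opposite of $i$. Then $j$ is always indifferent, and the previous argument applies. ∎

Both examples disappear once $j$'s indifference is broken. Blocks that are not aligned fail for a more robust reason, which we explain next.

## 4. Convergence in Almost Every Game and Friend-or-Foe Networks

We now disregard a null set of private payoffs. This makes room for a third kind of block.

**Definition 3.** An aligned block is *friend-or-foe* if its graph is bipartite, with sides $P$ and $Q$, and no player in $Q$ is mixed.

Each player in $Q$ is thus a *friend*, with only positive edges, or a *foe*, with only negative ones. A player in $P$ may have any number of each. These games include arbitrary two-player zero-sum and common-interest games as subgames, so in general they are neither potential nor zero-sum.

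**Theorem 2.** *Fix $\eta\ge0$. The following are equivalent.*

1. *For every game in $\mathcal C$, after adding Lebesgue-almost any private payoffs, every continuous-time fictitious play converges to an equilibrium.*
2. *Every block is cooperative, competitive, or friend-or-foe.*

*Under (2), the conclusion of (1) also holds in discrete time. If (2) fails, then $\mathcal C$ contains a game such that, in every game with nearby payoffs, some continuous-time fictitious play stays bounded away from the set of equilibria.*

Unlike Theorem 1, this theorem allows arbitrary one-way influence between blocks. It is also proved in Appendix D.

We first explain convergence, for $\eta=0$ and unit weights. Let $\Psi(x_P)$ be the total payoff of the players in $P$ when all friends and foes respond optimally to $x_P$, with the friends' private payoffs added and the foes' subtracted. Let $r_i$ be the regret of player $i$, that is, her gain from switching to a best response. Neither $\Psi$ nor the regrets are monotone along fictitious play, but
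$$V=\Psi-\sum_{i\in P}r_i\qquad\text{satisfies}\qquad \dot V=2\sum_{i\in P}r_i .$$
The reason is that the lag of the players in $Q$ behind their responses affects $\Psi$ and the regrets by the same amount, whether they are friends or foes.

It follows that the players in $P$ eventually have no regret. As Claim 1 shows, they could still keep moving through ties. For almost all private payoffs, however, ties can persist only at finitely many values of $x_P$. So $x_P$ settles, and then the players in $Q$ settle too.

For the converse, it helps to restate condition (2). A walk may repeat vertices and edges, and may end where it starts.

**Lemma 2.** *An aligned block is cooperative, competitive or friend-or-foe if and only if no walk of odd length joins two mixed players.*

*Proof.* The three kinds of blocks clearly have no such walk. Conversely, a connected graph without mixed players has edges of only one sign. If there is a mixed player but no such walk, then the graph has no odd cycle, and all mixed players lie on the same side. ∎

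When (2) fails, we place agents along a suitable walk and obtain an admissible matrix which, after rescaling its rows, has an eigenvalue off both coordinate axes. Such an eigenvalue describes an outward spiral. We then give each agent a fine grid of levels and a convex private cost, so that her best response approximates a prescribed increasing function. We choose this function so that the spiral expands near the origin and contracts far from it. Some trajectory is then caught in between.

## 5. Signed Networks

Let $\Gamma$ be a connected graph on the players, with a sign on each edge. In a *game on $\Gamma$*, each positive edge carries a common-interest game and each negative edge a zero-sum game. Each player uses one strategy on all her edges, and receives the sum of her edge payoffs and a private payoff. These games form a class closed under linking, with a single block whose graph is $\Gamma$.

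**Corollary 1.** *Fix $\eta\geq0$. Every continuous-time fictitious play converges, for all edge games on $\Gamma$ and almost all private payoffs, if and only if no walk of odd length joins two mixed players.*

In particular, learning converges on every star, whatever its signs and however many strategies the players have. This settles the mixed case of Sela's one-against-all games with zero-sum and common-interest edges, and Claim 1 shows that "almost all" cannot be dropped. With three players, the only networks that fail are triangles with both signs. The smallest trees that fail are the paths with signs $(+,-,+)$ and $(-,+,-)$.

With noise, ties cause no difficulty and no exceptional set is needed.

**Theorem 3.** *Let $\eta>0$, and suppose that no walk of odd length joins two mixed players of $\Gamma$. Then in every game on $\Gamma$, every fictitious play, in continuous or discrete time, approaches the set of logit equilibria.*

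This adds friend-or-foe networks to the families of Hofbauer and Sandholm (2002).

## 6. Conclusion

Among classes closed under linking, potential games and zero-sum networks are the only ones in which fictitious play always converges. Friend-or-foe networks are the only further building block once a null set of games is disregarded. Two questions remain.

The necessity part of Theorem 2 is a statement about continuous time. For $\eta=0$ our construction also traps discrete-time play, for an open set of priors, with one exception. The exception is an aligned block in which every shortest odd walk between mixed players consists of three or more positive edges. There the nonconvergent trajectory we find may be unstable, and we do not know whether it can be made attracting.

Our counterexamples also use many strategies. For a fixed number of strategies, further networks may guarantee convergence, and it would be interesting to identify them.

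## References

- Benaïm, M., J. Hofbauer and S. Sorin (2005). Stochastic approximations and differential inclusions. *SIAM J. Control Optim.* 44.
- Berger, U. (2005). Fictitious play in $2\times n$ games. *J. Econ. Theory* 120.
- Brayton, R. and J. Moser (1964). A theory of nonlinear networks I. *Quart. Appl. Math.* 22.
- Brown, G. (1951). Iterative solution of games by fictitious play. In *Activity Analysis of Production and Allocation*.
- Cai, Y. and C. Daskalakis (2011). On minmax theorems for multiplayer games. *SODA*.
- Chen, Y., X. Deng, C. Li, D. Mguni, J. Wang, X. Yan and Y. Yang (2022). On the convergence of fictitious play: a decomposition approach. *IJCAI*.
- Ewerhart, C. and K. Valkanova (2020). Fictitious play in networks. *Games Econ. Behav.* 123.
- Fudenberg, D. and D. Kreps (1993). Learning mixed equilibria. *Games Econ. Behav.* 5.
- Gopalakrishnan, R., J. Marden and A. Wierman (2014). Potential games are necessary to ensure pure Nash equilibria in cost sharing games. *Math. Oper. Res.* 39.
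- Harks, T. and M. Klimm (2012). On the existence of pure Nash equilibria in weighted congestion games. *Math. Oper. Res.* 37.
- Harris, C. (1998). On the rate of convergence of continuous-time fictitious play. *Games Econ. Behav.* 22.
- Hofbauer, J. (1995). Stability for the best response dynamics. Manuscript.
- Hofbauer, J. and E. Hopkins (2005). Learning in perturbed asymmetric games. *Games Econ. Behav.* 52.
- Hofbauer, J. and W. Sandholm (2002). On the global convergence of stochastic fictitious play. *Econometrica* 70.
- Hu, S., H. Soh and G. Piliouras (2023). Heterogeneous beliefs and multi-population learning in network games. arXiv:2301.04929.
- Jordan, J. (1993). Three problems in learning mixed-strategy Nash equilibria. *Games Econ. Behav.* 5.
- Monderer, D. and L. Shapley (1996a). Fictitious play property for games with identical interests. *J. Econ. Theory* 68.
- Monderer, D. and L. Shapley (1996b). Potential games. *Games Econ. Behav.* 14.
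- Robinson, J. (1951). An iterative method of solving a game. *Ann. Math.* 54.
- Sandomirskiy, F., P. H. Sung, O. Tamuz and B. Wincelberg (2025). Monotonicity and bracketing in games. arXiv preprint.
- Sela, A. (1999). Fictitious play in "one-against-all" multi-player games. *Econ. Theory* 14.
- Seung, H. S., T. Richardson, J. Lagarias and J. Hopfield (1998). Minimax and Hamiltonian dynamics of excitatory-inhibitory networks. *NIPS* 10.
- Shapley, L. (1964). Some topics in two-person games. In *Advances in Game Theory*.
- Ważewski, T. (1947). Sur un principe topologique de l'examen de l'allure asymptotique des intégrales des équations différentielles ordinaires. *Ann. Soc. Polon. Math.* 20.

## Appendix A. Convergence within a Block

A nonempty compact set $L\subseteq X$ is *internally chain transitive* (ICT) if, for all $\varepsilon,T>0$, any point of $L$ can be joined to any other by finitely many pieces of solutions of (1) that lie in $L$ and have duration at least $T$, with jumps of size at most $\varepsilon$. We use three results of Benaïm, Hofbauer and Sorin (2005).

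- **(F1)** The set of limit points of a fictitious play, in continuous or discrete time, is ICT. In the stochastic case this holds almost surely.
- **(F2)** Every point of an ICT set lies on a solution that is defined for all $t\in\mathbb R$ and stays in the set.
- **(F3)** Let $V$ be continuous and nondecreasing along solutions, with $V(x(t))>V(x(0))$ whenever $t>0$ and $x(0)\notin\Lambda$. If $V(\Lambda)$ has empty interior, then every ICT set is contained in $\Lambda$.

For $\eta=0$, call a profile *stationary* if each player is indifferent among the strategies in her support. For $\eta>0$, call it stationary if it is an equilibrium. Equilibria are stationary in both cases. A game is *regular* if it has finitely many stationary profiles.

**Lemma 3.** *Every game becomes regular after adding almost any private payoffs.*

*Proof.* Fix supports $T_i\subseteq S_i$, with $T_i=S_i$ if $\eta>0$. On profiles with these supports, define a smooth map $\psi$ into $\prod_i(\mathbb R^{T_i}/\mathbb R\mathbf 1)$ by $\psi_i(x)=(\eta\log x_i-g_i(x))|_{T_i}$. Its domain and target have the same dimension.

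After adding $h$, such a profile is stationary exactly when $\psi(x)$ is the class of $(h_i|_{T_i})_i$. By Sard's theorem, for almost every $h$ this class is a regular value for every choice of supports. The solutions then form a discrete set. This set is semialgebraic if $\eta=0$ and compact if $\eta>0$, so it is finite. ∎

A *block game* is obtained from a game in $\mathcal C$ by fixing mixed strategies of all players outside a block $B$. Its second differences are averages of elements of $I_{ij}$, so they lie in $I_{ij}$.

**Proposition 1.** *Every ICT set of a block game consists of equilibria if the block is cooperative or competitive. The same holds for a friend-or-foe block, provided that the block game is regular or $\eta>0$.*

*Proof.* Multiply $i$'s payoff by $w_i$ and replace her noise level by $\eta_i=w_i\eta$. Responses are unchanged, and now $\partial_{ij}v_i=\sigma_{ij}\partial_{ij}v_j$. Both sides vanish unless $ij$ is an edge.

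*Step 1: the form of the payoffs.* In the cooperative case, the game has an exact potential $\Phi$ by the four-cycle criterion of Monderer and Shapley (1996b).

In the other two cases, suppose that a third difference $\partial_{ijk}v_i$ is nonzero for distinct $i,j,k$. It is a difference of two second differences in $i,j$, and also in $i,k$. Hence $ij$ and $ik$ are edges, and $\partial_{ijk}v_j=\sigma_{ij}\partial_{ijk}v_i\ne0$, so $jk$ is an edge as well. Going around this triangle gives $\sigma_{ij}\sigma_{jk}\sigma_{ki}=1$. This is impossible if all edges are negative or the graph is bipartite.

So all these third differences vanish. Fix a base profile, and let $M_{ij}(s_i,s_j)$ be the second difference of $v_i$ relative to it. After dropping terms that do not depend on $s_i$,
$$g_i(x)=h_i+\sum_jM_{ij}x_j,\qquad M_{ji}=\sigma_{ij}M_{ij}^{\top},$$
for some vectors $h_i$, with $M_{ij}=0$ unless $ij$ is an edge.

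*Step 2: regrets.* Define
$$\pi_i(g)=\max_b\ \langle b,g\rangle+\eta_iH(b),\qquad r_i=\pi_i(g_i)-\langle x_i,g_i\rangle-\eta_iH(x_i)\ge0 .$$
A profile is an equilibrium exactly when all $r_i$ vanish. Along a solution, put
$$b_i=x_i+\dot x_i\in\mathrm{BR}_i(x),\qquad q_i=\langle\dot x_i,\ g_i+\eta_i\nabla H(x_i)\rangle .$$
The entropy term is absent if $\eta=0$. If $\eta>0$, then $x(t)$ is interior for $t>0$. All the functions that we differentiate are continuous for $t\geq 0$ and locally Lipschitz for $t>0$.

Concavity of $H$ gives $q_i\ge r_i$. Since $b_i$ is a subgradient of $\pi_i$ at $g_i$, we have $\frac{d}{dt}\pi_i(g_i)=\langle b_i,\dot g_i\rangle$ almost everywhere. Therefore
$$\dot r_i=\langle\dot x_i,\dot g_i\rangle-q_i. \tag{2}$$

*Step 3: the classical cases.* Let $\Lambda$ be the set of equilibria.

In the cooperative case take $V=\Phi+\sum_i\eta_iH(x_i)$. Then $\dot V=\sum_iq_i$. Each equilibrium is a critical point of $V$ on the relative interior of its face of $X$, so $V(\Lambda)$ is null by Sard's theorem.

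In the competitive case take $V=-\sum_ir_i$. Antisymmetry gives $\sum_{i,j}\langle\dot x_i,M_{ij}\dot x_j\rangle=0$, so (2) gives $\dot V=\sum_iq_i$. Here $V(\Lambda)=\{0\}$.

In both cases $\dot V\ge\sum_i r_i$, and (F3) applies.

*Step 4: the friend-or-foe case.* For $j\in Q$, let $\gamma_j$ be the common sign of $j$'s edges, so that $M_{ji}=\gamma_jM_{ij}^\top$. Note that $g_j$ depends only on $x_P$, and that for $i\in P$, $g_i$ depends only on $x_Q$. Define
$$\Psi(x_P)=\sum_{i\in P}\big(\langle x_i,h_i\rangle+\eta_iH(x_i)\big)+\sum_{j\in Q}\gamma_j\pi_j(g_j),\qquad V=\Psi-\sum_{i\in P}r_i .$$
Using $\gamma_j^2=1$ and $b_j=x_j+\dot x_j$,
$$\dot\Psi=\sum_{i\in P}\Big\langle\dot x_i,\ h_i+\eta_i\nabla H(x_i)+\sum_{j\in Q}M_{ij}b_j\Big\rangle=\sum_{i\in P}\big(q_i+\langle\dot x_i,\dot g_i\rangle\big).$$
Together with (2), this gives
$$\dot V=2\sum_{i\in P}q_i\ \ge\ 2\sum_{i\in P}r_i. \tag{3}$$

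Suppose that $r_i=0$ for all $i\in P$ throughout a time interval. We claim that $(x_P,b_Q)$ is stationary at almost every time in that interval. The players in $Q$ are responding to $x_P$. For $i\in P$, the payoff vector against $b_Q$ is $g_i+\dot g_i$, and there are two cases.

- If $\eta=0$, then $g_i(s)-g_i(s')=0$ whenever $s,s'$ are in the support of $x_i$. The derivative of a Lipschitz function vanishes almost everywhere on its zero set. So, almost always, $i$ is also indifferent between $s$ and $s'$ against $b_Q$.
- If $\eta>0$, then $x_i=b_i$, so $x_i$ is constant. Hence $g_i$ is constant modulo $\mathbb R\mathbf 1$, and $x_i$ is also the logit response to $b_Q$.

This proves the claim.

Let $E$ be the set of $P$-components of stationary profiles. It is closed, being finite in a regular game and compact if $\eta>0$. Put
$$\Lambda=\{x:\ x_P\in E\text{ and }r_i(x)=0\text{ for all }i\in P\}.$$
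If $V(x(t))=V(x(0))$ for some $t>0$, then (3), the claim and continuity show that $x(0)\in\Lambda$.

Moreover $V(\Lambda)\subseteq\Psi(E)$. This set is finite in a regular game. If $\eta>0$, it is null by Sard's theorem, because the gradient of $\Psi$ in $x_i$ is $h_i+\eta_i\nabla H(x_i)+\sum_jM_{ij}b_j$, which lies in $\mathbb R\mathbf 1$ on $E$. By (F3), every ICT set $L$ lies in $\Lambda$.

Along a solution in $L$, the component $x_P$ is constant, either because $E$ is finite or because $x_i=b_i$ for $i\in P$. For $j\in Q$, equation (2) then gives $\dot r_j\le-r_j$. By (F2) the solution extends to all negative times, and $r_j$ is bounded, so $r_j=0$ on $L$. Thus $L$ consists of equilibria. ∎

## Appendix B. Constructing Spirals

**Proof of Lemma 1.** Write $Z=\{\zeta_0<\dots<\zeta_m\}$ and $d_t=\zeta_t-\zeta_{t-1}$, so that $z_a=\zeta_0+\sum_td_t\mathbf 1[z_a\ge\zeta_t]$.

Take two agents $a,b$ with different owners $i,j$. Some game in $\mathcal C$ has second differences $(W_{ab},W_{ba})$, at strategies $s_i,s_i',s_j,s_j'$ and fixed strategies of the others. For each pair $(t,t')$, include a copy of this game with stake $d_td_{t'}$. In this copy, $i$ plays $s_i$ if $z_a\ge\zeta_t$ and $s_i'$ otherwise, $j$ plays $s_j$ if $z_b\ge\zeta_{t'}$ and $s_j'$ otherwise, and the others play their fixed strategies.

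Together these copies pay $i$ the amount $W_{ab}z_az_b$, plus a function of $z_a$, plus a function of $z_b$. The same holds for $j$ with $W_{ba}$. What they pay any other player does not depend on her strategy. Do this for all pairs of agents, and absorb the terms that depend only on a player's own levels into her private payoff. ∎

**Proposition 2.** *Suppose that a block is not cooperative, competitive or friend-or-foe. Then there are an admissible $W$ and a positive diagonal matrix $D$ such that $A=DW$ has distinct eigenvalues, some eigenvalue has real part $1$, and $1$ is not an eigenvalue.*

*We can also arrange that no eigenvalue has real part above $1$, unless the block is aligned and every shortest odd walk between mixed players consists of three or more positive edges.*

*Proof.* Since $D$ can be rescaled, it suffices to obtain distinct eigenvalues, one of which has a positive real part that is not itself an eigenvalue. If there are no real eigenvalues, we take one of maximal real part, which gives the second statement.

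*Case 1: the block is not aligned.* We first find players $i_0,i_1,\dots,i_k=i_0$ and pairs $(\alpha_t,\beta_t)\in I_{i_ti_{t-1}}$ such that $\alpha=\prod_t\alpha_t$ and $\beta=\prod_t\beta_t$ satisfy $|\alpha|\ne|\beta|$.

Suppose that some $I_{ij}$ within the block contains $(1,0)$. Start with $i_0=j$ and $i_1=i$, and return to $j$ along a chain of influences. This gives $\alpha\ne0=\beta$.

Otherwise each nonzero $I_{ij}$ is a line spanned by some $(c_{ij},1)$, with $c_{ji}=1/c_{ij}$. If the product of the $|c_{ij}|$ were $1$ along every closed walk, we could write $|c_{ij}|=w_j/w_i$, and the block would be aligned. So some closed walk has $|\alpha|\neq|\beta|$.

Let $\ell\ge4$ be a power of two. Place $\ell k$ agents on a ring that goes around this walk $\ell$ times. Set $W_{a,a-1}=\alpha_a$ and $W_{a-1,a}=\beta_a$, with the indices of $\alpha,\beta$ read modulo $k$, but reverse both signs on the link that closes the ring. All other entries are zero. This matrix is admissible.

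It acts on sequences with $\xi_{a+\ell k}=-\xi_a$ by $(W\xi)_a=\alpha_a\xi_{a-1}+\beta_{a+1}\xi_{a+1}$. Over $\mathbb C$, this space is the direct sum of the invariant subspaces $\{\xi:\xi_{a+k}=\omega\xi_a\}$ with $\omega^\ell=-1$. Expanding the $k\times k$ determinant, the characteristic polynomial on such a subspace is
$$\Theta(\lambda)-(\alpha\omega^{-1}+\beta\omega).$$
Here $\Theta$ collects the permutations made of fixed points and transpositions of neighbors. It is real, does not depend on $\omega$ or $\ell$, and contains only powers with the parity of $k$. In particular, $\Theta$ maps $\mathbb R\cup i\mathbb R$ into itself.

Now
$$\alpha\omega^{-1}+\beta\omega=(\alpha+\beta)\operatorname{Re}\omega+i(\beta-\alpha)\operatorname{Im}\omega .$$
This is an injective function of $\omega$. Its values lie off both axes, because $\omega\notin\{\pm1,\pm i\}$. So no eigenvalue lies on an axis.

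Different $\ell$ give disjoint sets of $\omega$, so for some $\ell$ none of these values is a critical value of $\Theta$. The eigenvalues are then distinct. They sum to zero, so one has positive real part. We take $D$ to be a multiple of the identity.

*Case 2: the block is aligned.* By Lemma 2, some odd walk joins two mixed players. Take a shortest one. No interior vertex is mixed, since it would split off a shorter odd walk. So all its edges have the same sign $\sigma$.

Extend the walk at each end by an edge of sign $-\sigma$. If necessary, extend each end once more, back along that same edge, so that the walk has $2k$ vertices with $k$ even. The sequence of signs is symmetric, the first sign is $-\sigma$, and the middle one is $\sigma$.

Place one agent at each position, and let $W$ be tridiagonal, with a nonzero element of the relevant $I_{ij}$ on each link. The characteristic polynomial of $A=DW$ depends only on the products $p_a=A_{a,a+1}A_{a+1,a}$. Each $p_a$ has the sign of its edge, and by choosing the entries of $D$ successively we can give the $p_a$ any magnitudes.

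Take $p_{2k-a}=p_a$ and $p_k=\sigma\varepsilon^2$. Let $\chi_a$ be the characteristic polynomial of the first $a$ agents, so that $\chi_{a+1}=\lambda\chi_a-p_a\chi_{a-1}$. This recurrence shows that $\chi_k$ and $\chi_{k-1}$ have no common root. Expanding at the middle link gives
$$\det(\lambda-A)=\chi_k^2-\sigma\varepsilon^2\chi_{k-1}^2=\big(\chi_k-\sqrt\sigma\,\varepsilon\chi_{k-1}\big)\big(\chi_k+\sqrt\sigma\,\varepsilon\chi_{k-1}\big).$$

Choose $p_1,p_3,\dots,p_{k-1}$ distinct and $p_2,p_4,\dots,p_{k-2}$ small. Then $\chi_k$ is a real polynomial in $\lambda^2$ close to $\prod_{a\text{ odd},\,a<k}(\lambda^2-p_a)$. Its roots are therefore simple, nonzero and on the axes, and one of them has $\lambda^2$ of sign $-\sigma$.

For small $\varepsilon$, each root $\lambda$ of $\chi_k$ splits into two eigenvalues
$$\lambda\pm\sqrt\sigma\,\varepsilon\,\tau(\lambda)+O(\varepsilon^2),\qquad \tau=\chi_{k-1}/\chi_k' .$$
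The number $\tau(\lambda)$ is nonzero. It is real, because $\chi_{k-1}$ and $\chi_k'$ are odd real polynomials and $\lambda^2$ is real. So the $2k$ eigenvalues are distinct.

If $\sigma=-1$, no eigenvalue is real, and those near a positive root of $\chi_k$ have positive real part.

If $\sigma=1$, an imaginary root gives an eigenvalue with positive real part of order $\varepsilon$. Any real eigenvalue is near a real root of $\chi_k$, and so stays away from zero. Finally, if $\sigma=1$ and the original walk is a single edge, then $k=2$ and there are no real eigenvalues. ∎

## Appendix C. From a Spiral to Nonconvergence

**Proposition 3.** *Let $W,D,A$ be as in Proposition 2, and fix $\eta\ge0$. There are a game in $\mathcal C$ and a compact set of profiles with the following property. In every game whose payoffs differ from it by at most $1$, this set contains no equilibrium and contains an entire continuous-time fictitious play.*

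*If $\eta=0$ and no eigenvalue of $A$ has real part above $1$, then every discrete-time fictitious play that starts in this set at a late enough date stays in it.*

*Proof.* *Step 1: a vector field.* Let $\kappa(u)=\max(-1,\min(u,1))$. For $0<\varepsilon<1$ define
$$F_a(u)=D_{aa}\big((1-\varepsilon)u+2\varepsilon\kappa(u)\big),$$
an increasing function whose slopes are bounded above and away from zero. Applying $F$ and $\kappa$ coordinatewise, put
$$f(y)=F(Wy)-y=(1-\varepsilon)Ay-y+2\varepsilon D\kappa(Wy),\qquad y\in\mathbb R^{\mathcal A}.$$

Use the inner product that makes a conjugation-invariant eigenbasis of $A$ orthonormal. Write $y=y_-+y_0+y_+$, according to whether the real part of the eigenvalue is below, equal to, or above $1$. These components are real and orthogonal, and $\langle y_0,Ay\rangle=|y_0|^2$.

Choose $\rho>0$ such that $|y|\le2\rho$ implies $\|Wy\|_\infty\le1$. Choose $\rho'>\rho$ larger than $\sup_u|2D\kappa(u)|$. Let
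$$K=\{y:\ |y_-|\le\rho/2,\ \ |y_+|\le\rho/2,\ \ \rho\le|y_0|\le\rho'\}.$$
For small $\varepsilon$, the following hold on $K$.

1. If $|y_0|=\rho$, then $\langle y_0,f(y)\rangle>0$. Indeed $|y|\le2\rho$, so $f(y)=(1+\varepsilon)Ay-y$ and the product equals $\varepsilon\rho^2$.
2. If $|y_0|=\rho'$, then $\langle y_0,f(y)\rangle<0$. Indeed the product is at most $-\varepsilon\rho'^2+\varepsilon\rho'\sup_u|2D\kappa(u)|$.
3. If $|y_-|=\rho/2$, then $\langle y_-,f(y)\rangle<0$.
4. If $|y_+|=\rho/2$, then $\langle y_+,f(y)\rangle>0$.
5. $f(y)\ne0$.

The last three hold for the field $(A-I)y$, since $A-I$ is invertible, and $f$ converges to this field uniformly on $K$ as $\varepsilon\to0$. Fix such an $\varepsilon$. By compactness there is $\delta>0$ such that all five properties persist when $f(y)$ is replaced by any vector within $\delta$ of it.

*Step 2: the game.* Let $c_a(z)=\int_0^zF_a^{-1}$. Let $\bar z$ be an integer that exceeds the absolute values of all coordinates of $y$ and $F(Wy)$ for $y\in K$. For a large integer $T$, let $Z$ consist of the multiples of $1/T$ in $[-\bar z,\bar z]$. Apply Lemma 1 to $T^2W$, with private payoffs $-T^2\sum_{o(a)=i}c_a(z_a)$.

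Consider any game within $1$ of this one. For a profile $x$, let $y(x)$ be the vector of expected levels. Against $x$, player $i$'s payoff from levels $z$ is
$$T^2\sum_{o(a)=i}\big(z_a(Wy(x))_a-c_a(z_a)\big),$$
up to an error of at most $1$ and a term independent of $z$.

Over real levels, the sum is maximized at $z_a^*=F_a((Wy(x))_a)$. It falls short of its maximum by between $C^{-1}$ and $C$ times $\sum_{o(a)=i}(z_a-z_a^*)^2$, where $C$ does not depend on $T$. If $y(x)\in K$, some strategy is within $1/T$ of $z^*$ in each coordinate.

A response at noise level $\eta'$ earns at most $\eta'\log|S_i|$ less than a best response. Hence, under any such response,
$$\mathbb E\sum_{o(a)=i}(z_a-z_a^*)^2\ \le\ \frac{C\,\big(C|\mathcal A|+2+\eta'\log|S_i|\big)}{T^2}.$$
Since $\log|S_i|=O(\log T)$, we can fix $T$ so large that the following holds for every $\eta'\le\max(\eta,1)$:
$$\text{if }y(x)\in K\text{ and }b\in\textstyle\prod_i\mathrm{BR}_i(x),\text{ then }\big|\,y(b)-y(x)-f(y(x))\,\big|\le\delta. \tag{4}$$

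Let $\hat K=\{x:y(x)\in K\}$. Taking $b=x$ in (4) and using property 5 shows that $\hat K$ contains no equilibrium.

*Step 3: a trajectory.* We use the retraction argument of Ważewski (1947). First let $0<\eta'\le\max(\eta,1)$, so that (1) is a smooth differential equation. By (4), $\frac{d}{dt}y(x)$ is within $\delta$ of $f(y(x))$ on $\hat K$. By properties 1–4, a solution can leave $\hat K$ only through the face $|y_+|=\rho/2$, which it crosses transversally. If there is no component $y_+$, every solution starting in $\hat K$ stays there.

Otherwise, fix $y_-=0$ and some $y_0$ with $\rho<|y_0|<\rho'$, and let $y_+$ range over the ball of radius $\rho/2$. For each such $y$, start from the profile in which the agents independently mix $\pm\bar z$ with means $y$. This profile depends continuously on $y_+$.

If all these solutions left $\hat K$, then by transversality the value of $y_+$ at the exit time would depend continuously on its initial value. This would be a retraction of the ball onto its boundary, which is impossible. So some solution stays in $\hat K$.

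For $\eta=0$, take such solutions for a sequence $\eta'\to0$. They are uniformly Lipschitz, so a subsequence converges locally uniformly to a path in $\hat K$, with derivatives converging weakly. The conditions
$$x_i+\dot x_i\in\Delta(S_i),\qquad\langle x_i+\dot x_i,g_i(x)\rangle\ge\max_sg_i(x)(s)-\eta'\log|S_i|$$
pass to the limit after integration over any time interval. The limit is therefore a solution of (1) with $\eta=0$.

*Step 4: discrete time.* Suppose that $\eta=0$ and there is no component $y_+$. By (4), as long as $y(x(k))\in K$, its increment is $1/(k+1)$ times a vector within $\delta$ of $f(y(x(k)))$. Properties 1–3 hold with a uniform margin near the corresponding faces of $K$, while the second-order change in $|y_0|^2$ and $|y_-|^2$ is $O(k^{-2})$. For large $k$, a point near a face therefore moves away from it, and any other point cannot reach it in one step. So the process stays in $\hat K$. ∎

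## Appendix D. Proofs of Theorems 1, 2 and 3

**Proof of Theorem 1.** Assume (2). The responses of each block depend only on that block's strategies. So the projection of an ICT set to a block is ICT for the block game, and by Proposition 1 it consists of equilibria. Now (F1) gives (1).

If (2) fails, there are three possibilities. Some player may influence another block, or an aligned block may have a mixed player. Both cases are covered by Claim 1. Otherwise some block is not aligned. Then Proposition 2 gives a matrix with no eigenvalue of real part above $1$, and Proposition 3 gives nonconvergent plays in continuous and in discrete time. ∎

**Proof of Theorem 2.** If (2) fails, Propositions 2 and 3 give the last assertion of the theorem. That assertion covers an open set of private payoffs, so (1) fails.

Assume (2). By Lemma 3 and (F1), it suffices to show that in a regular game in $\mathcal C$, every ICT set $L$ is a single equilibrium. Order the blocks so that no player is influenced by a player in a later block.

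Suppose inductively that, on $L$, the players in the blocks before $B$ play a fixed profile $x^*$ at which each of them is responding to the others. Consider the block game of $B$ with these players fixed at $x^*$. The strategies of later blocks are irrelevant to it. The projection of $L$ to $B$ is ICT for this game.

This block game is regular. Indeed, any stationary profile of it, together with $x^*$, extends to a stationary profile of the whole game: let the later players play an equilibrium of the game that remains. By Proposition 1, the projection of $L$ is a finite set of equilibria. A finite ICT set is a single point, since solutions inside it are constant and small jumps cannot leave a point. This completes the induction. ∎

Corollary 1 follows from Theorem 2 and Lemma 2.

**Proof of Theorem 3.** By Lemma 2, the single block of the class of games on $\Gamma$ is cooperative, competitive or friend-or-foe. Since $\eta>0$, Proposition 1 applies to every game on $\Gamma$, and (F1) gives the result. ∎
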